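\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\bP{\mathbb{P}}
\def\bD{\mathbb{D}}
\def\E{\mathbb{E}}
\def\bR{\mathbb{R}}
\def\e{\varepsilon}

\begin{document}

\title{A short proof of the existence of a density for the stochastic wave equation with space-time homogeneous Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $u$ be the Skorohod solution of the wave equation on $\bR_+\times\bR$ with a linear multiplicative Gaussian noise which is homogeneous in time and space. Balan, Quer-Sardanyons and Song proved that, under a condition on the spectral measures of the noise, the law of $u(t,x)$ is absolutely continuous on $\bR\setminus\{0\}$. We give a short proof of this theorem, by applying Chebyshev's inequality to one Malliavin derivative of suitably chosen order. The proof does not need the spectral condition, and it yields absolute continuity on the whole real line.
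\end{abstract}

\section{Introduction}

This article is concerned with the law, at a fixed point $(t,x)$, of the solution of the one-dimensional stochastic wave equation
\begin{equation}
\label{wave}
\left\{\begin{array}{l}
\displaystyle \frac{\partial^2 u}{\partial t^2}(t,x)=\frac{\partial^2 u}{\partial x^2}(t,x)+u(t,x)\dot{W}(t,x), \quad t>0,\ x \in \bR, \\[2ex]
\displaystyle u(0,x)=1, \qquad \frac{\partial u}{\partial t}(0,x)=0, \quad x \in \bR.
\end{array}\right.
\end{equation}
Here $\dot W$ is a centered Gaussian noise with covariance $\gamma(t-s)f(x-y)$. The standing assumptions on $\gamma$ and $f$ are listed at the beginning of Section \ref{section-noise}.

Our aim is to give a simple proof that this law has a density. We use the notion of solution of \cite{BS17,BQS}, which involves the wave kernel
$$G(t,x)=\frac12 1_{\{|x|<t\}}.$$

\begin{definition}
{\rm A (mild Skorohod) {\em solution} of \eqref{wave} is a measurable random field $u$ on $\bR_+\times\bR$, with second moments bounded on each strip $[0,T]\times\bR$, such that for every $(t,x)$ the Skorohod integral below exists and
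$$u(t,x)=1+\int_0^t\int_{\bR}G(t-s,x-y)u(s,y)W(\delta s,\delta y) \quad \mbox{in } L^2(\Omega).$$}
\end{definition}

Balan and Song \cite{BS17} showed that there is exactly one solution, and identified its Wiener chaos expansion (see \eqref{chaos-u} below). This is the only fact about equation \eqref{wave} that we take from the literature.

The usual way of obtaining a density for the solution of an SPDE is to check the Bouleau-Hirsch condition
\begin{equation}
\label{BH}
\|Du(t,x)\|_{\cH}>0 \quad \mbox{a.s.},
\end{equation}
where $D$ is the Malliavin derivative and $\cH$ is the Hilbert space of the noise. For wave equations with a term $\sigma(u)\dot W$ and a noise which is white in time, we refer to \cite{CN88,MS99,NQ07}. In that setting It\^o calculus is available, and one typically assumes that $|\sigma|$ is bounded away from zero. Both features are missing in \eqref{wave}. For the heat equation with linear noise colored in time, the Feynman-Kac formula offers a substitute (see \cite{HNS11}).

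The problem for equation \eqref{wave} was first treated by Balan, Quer-Sardanyons and Song \cite{BQS}. Their Assumption A requires that the spectral measures of $\gamma$ and $f$ have densities, and that the reciprocal of the product of these densities be tempered on the set where the product is positive. Under this assumption, their main theorem states that the law of $u(t,x)1_{\{u(t,x)\neq0\}}$, restricted to $\bR\setminus\{0\}$, is absolutely continuous. The proof identifies $\cH$ with a space of distributions, realizes $Du(t,x)$ and $D^2u(t,x)$ as random functions, and derives a Hilbert-space valued Skorohod equation for $Du$. A small-time analysis of this equation gives \eqref{BH} on the events $\{|u(t,x)|>1/m\}$.

The simplest earlier proof known to us is due to Balan, Nualart, Quer-Sardanyons and Zheng (Theorem 1.10 of \cite{BNQZ}). It assumes strictly positive spectral densities, and it also covers dimension 2, which we do not consider. It relies on pointwise $L^p(\Omega)$-estimates for the Malliavin derivatives (Theorem 1.3 of \cite{BNQZ}). It keeps the localization, so its conclusion also excludes the point $0$.

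In the present article, we use only the norms of the chaos components of $F=u(t,x)$. Write the variance of the $n$-th component as $\alpha_n/n!$. If $B$ is a Lebesgue null set, then the derivatives $D^kF$ of {\em all} orders $k\geq1$ vanish on $\{F\in B\}$. Chebyshev's inequality for $D^kF$ then reads
$$\alpha_k\,\bP(F\in B)\leq\sum_{m\geq1}\frac{\alpha_{k+m}}{m!}.$$
An elementary computation gives $\alpha_n\leq(C/n)^n$. Because of this decay, $k$ can be chosen so that the right-hand side is an arbitrarily small multiple of $\alpha_k$. No description of $\cH$, pointwise version of the derivatives, equation for $Du$ or localization is needed.

The tools are classical. The vanishing of $DF$ on $\{F\in B\}$ is due to Bouleau and Hirsch \cite{BH91}, and we reproduce its standard proof. The formula for $\E(D^kF)$ is Stroock's \cite{stroock87}. For a {\em finite} chaos expansion, absolute continuity is a theorem of Shigekawa \cite{shigekawa80}, which can be proved by differentiating until a non-zero constant is reached (compare with Theorem 2.10.1 of \cite{NP12}). Our argument adapts this idea to an infinite expansion, by stopping at a derivative which is nearly constant. Its order is the index of the maximal term of the power series $\sum_{n\geq1}\alpha_nz^n$, a device familiar from the Wiman-Valiron theory of entire functions. The decay of $\alpha_n$ is a strong form of analyticity of $F$, and the use of analyticity to obtain absolute continuity goes back to Kusuoka \cite{kusuoka82}. Our contribution is the short proof of Proposition \ref{criterion} below, and the observation that it applies to \eqref{wave}.

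We can now state our result.

\begin{theorem}
\label{main}
For every $t>0$ and $x\in\bR$, the solution $u$ of \eqref{wave} satisfies
$$\bP\big(u(t,x)\in B\big)=0 \quad \mbox{for every Borel set $B\subset\bR$ of Lebesgue measure zero.}$$
In other words, $u(t,x)$ has a density on $\bR$.
\end{theorem}

If $0\notin B$, the events $\{u(t,x)1_{\{u(t,x)\neq0\}}\in B\}$ and $\{u(t,x)\in B\}$ coincide. Hence Theorem \ref{main} contains the main theorem of \cite{BQS}, without Assumption A. It shows in addition that $\bP(u(t,x)=0)=0$.

The rest of the article has three sections. Section \ref{section-noise} introduces the noise and compares the norm of $\cH^{\otimes n}$ with an $L^2$-norm. Section \ref{section-chaos} collects the facts from Malliavin calculus that we need and gives the bound on $\alpha_n$. Section \ref{section-proof} contains the proof of Theorem \ref{main}.

\section{The noise and the space $\cH$}
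\label{section-noise}

In this section, we specify the noise and prove one inequality for its covariance.

Throughout, $\gamma,f:\bR\to[0,\infty]$ are continuous, symmetric, locally integrable and non-negative-definite in the sense of distributions. To exclude the zero noise, we assume that
\begin{equation}
\label{non-trivial}
\gamma(0)>0 \quad \mbox{and} \quad f(0)>0.
\end{equation}
(The setting of \cite{BQS} is the case $\gamma(0)=f(0)=\infty$.) For $z=(s,y)\in\bR^2$, put $\kappa(z)=\gamma(s)f(y)$. Let $\cH$ be the separable Hilbert space obtained from the space $\cD(\bR^2)$ of smooth compactly supported functions, equipped with
$$\langle\varphi,\psi\rangle_{\cH}=\int_{\bR^2}\int_{\bR^2}\varphi(z)\psi(z')\kappa(z-z')\,dz\,dz',$$
by factoring out the elements of norm zero and completing. The noise is a centered Gaussian family $\{W(\varphi);\varphi\in\cH\}$ with $\E[W(\varphi)W(\psi)]=\langle\varphi,\psi\rangle_{\cH}$.

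From now on, $t>0$ and $x\in\bR$ are fixed, and we set
$$Q=(0,t)\times(x-t,x+t), \qquad \Lambda=\int_{-t}^{t}\gamma(s)\,ds\int_{-2t}^{2t}f(y)\,dy<\infty.$$
The next lemma is a form of Young's inequality. Lemma 4.3 of \cite{BS17} is its analogue in the time variables alone.

\begin{lemma}
\label{young}
Every $\varphi\in L^2(Q^n)$, extended by zero, defines an element of $\cH^{\otimes n}$, and
\begin{equation}
\label{H-L2}
\|\varphi\|_{\cH^{\otimes n}}^2=\int_{Q^n}\int_{Q^n}\varphi({\bf z})\varphi({\bf z}')\prod_{j=1}^n\kappa(z_j-z_j')\,d{\bf z}\,d{\bf z}'\leq\Lambda^n\|\varphi\|_{L^2(Q^n)}^2.
\end{equation}
\end{lemma}

\begin{proof}
We have $|\varphi({\bf z})\varphi({\bf z}')|\leq\frac12\big(\varphi({\bf z})^2+\varphi({\bf z}')^2\big)$, and $\int_Q\kappa(z-z')dz'\leq\Lambda$ for all $z\in Q$. Since $\kappa$ is symmetric, the double integral converges absolutely and satisfies the stated bound. The equality in \eqref{H-L2} holds by definition for linear combinations of products $\varphi_1\otimes\cdots\otimes\varphi_n$ with $\varphi_j\in\cD(Q)$. These are dense in $L^2(Q^n)$, and the bound allows us to pass to the limit.
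\end{proof}

\section{Chaos expansion of the solution}
\label{section-chaos}

In this section, we state some textbook facts of Malliavin calculus, and then we estimate the chaos components of $u(t,x)$.

We write $I_n$ for the $n$-th multiple Wiener integral, $D^k$ for the $k$-th iterate of the Malliavin derivative, and $\bD^{k,2}$ for the domain of $D^k$ in $L^2(\Omega)$. Thus $D^kF$ takes values in $\cH^{\otimes k}$. The Skorohod integral is the adjoint of $D$. A square-integrable functional $F$ of $W$ can be written uniquely as
\begin{equation}
\label{chaos-F}
F=\E(F)+\sum_{n\geq1}\frac{1}{n!}I_n(g_n), \quad \mbox{with $g_n\in\cH^{\otimes n}$ symmetric.}
\end{equation}
We put
$$\alpha_n=\|g_n\|_{\cH^{\otimes n}}^2,$$
so that the $n$-th term of \eqref{chaos-F} has variance $\alpha_n/n!$. The following facts can be found in Section 1.2 of \cite{nualart06}, or in Sections 2.3 and 2.7 of \cite{NP12}.

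\begin{itemize}
\item[(a)] The operator $D:\bD^{1,2}\subset L^2(\Omega)\to L^2(\Omega;\cH)$ is closed. If $X\in\bD^{1,2}$ and $\Psi\in C^1(\bR)$ has a bounded derivative, then $\Psi(X)\in\bD^{1,2}$ and $D\Psi(X)=\Psi'(X)DX$.

\item[(b)] If $\sum_{n\geq1}n^k\alpha_n/n!<\infty$, then $F\in\bD^{k,2}$, and differentiating \eqref{chaos-F} term by term gives
\begin{equation}
\label{mean-var}
\E(D^kF)=g_k, \qquad \E\|D^kF-g_k\|_{\cH^{\otimes k}}^2=\sum_{n>k}\frac{n!}{(n-k)!}\cdot\frac{\alpha_n}{n!}=\sum_{m\geq1}\frac{\alpha_{k+m}}{m!}.
\end{equation}
\end{itemize}

We turn to equation \eqref{wave}. By Sections 5 and 6 of \cite{BS17}, it has a unique solution, given by
\begin{equation}
\label{chaos-u}
u(t,x)=1+\sum_{n\geq1}I_n(f_n),
\end{equation}
where, writing $z_j=(t_j,x_j)$ and $(t_{n+1},x_{n+1})=(t,x)$,
$$f_n(z_1,\ldots,z_n)=1_{\{0<t_1<\ldots<t_n<t\}}\prod_{j=1}^nG(t_{j+1}-t_j,x_{j+1}-x_j).$$
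(Dalang's condition, which is assumed in \cite{BS17}, always holds in dimension one; see Remark 10(b) of \cite{dalang99}.) A kernel and its symmetrization have the same multiple integral. Therefore $F=u(t,x)$ has the form \eqref{chaos-F} with
\begin{equation}
\label{def-g}
g_n(z_1,\ldots,z_n)=\sum_{\rho}f_n(z_{\rho(1)},\ldots,z_{\rho(n)}),
\end{equation}
where $\rho$ runs over the permutations of $\{1,\ldots,n\}$.

\begin{lemma}
\label{alpha-lemma}
For $F=u(t,x)$, we have $\alpha_1>0$ and
$$\alpha_n\leq\left(\frac{\Lambda t^2}{2n}\right)^n \quad \mbox{for all } n\geq1.$$
\end{lemma}

\begin{proof}
If $f_n(z_1,\ldots,z_n)\neq0$, then $0<t_j<t$ and $|x-x_j|<t-t_j$ for all $j$. So $g_n$ vanishes outside $Q^n$, and Lemma \ref{young} applies. At any point, at most one of the $n!$ terms in \eqref{def-g} is non-zero, because they require different orderings of the times. Hence $\|g_n\|_{L^2}^2=n!\,\|f_n\|_{L^2}^2$. We integrate $f_n^2$ in $x_1,\ldots,x_n$, in this order, using $\int_{\bR}G(s,y)^2dy=s/2$. This gives
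$$\alpha_n\leq\Lambda^n\,n!\,\|f_n\|_{L^2}^2=\Lambda^n\,n!\int_{\{0<t_1<\ldots<t_n<t\}}\prod_{j=1}^n\frac{t_{j+1}-t_j}{2}\,dt_1\ldots dt_n.$$
The $n$ factors in the product have sum at most $t/2$. By the inequality of arithmetic and geometric means, the product is at most $(t/(2n))^n$. The domain of integration has volume $t^n/n!$, and the upper bound follows.

Finally, $g_1=\frac12 1_T$, where $T$ is the open triangle $\{(s,y);\,0<s<t,\ |x-y|<t-s\}$. By \eqref{H-L2}, $\alpha_1=\frac14\int_T\int_T\kappa(z-z')\,dz\,dz'$. This is positive, since $\kappa\geq0$ everywhere, and $\kappa>0$ near the origin by \eqref{non-trivial} and the continuity of $\gamma$ and $f$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{section-proof}

In this section, we show that the two properties in Lemma \ref{alpha-lemma} force absolute continuity. The first two results hold for an arbitrary isonormal Gaussian process on a separable Hilbert space $\cH$.

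The case $k=1$ of the following lemma is the theorem of Bouleau and Hirsch \cite{BH91} (see also Theorem 2.1.3 and Proposition 1.3.16 of \cite{nualart06}).

\begin{lemma}
\label{vanishing}
Let $F\in\bD^{k,2}$ for all $k\geq1$, and let $B\subset\bR$ be a Borel set of Lebesgue measure zero. Then, for all $k\geq1$,
$$D^kF=0 \quad \mbox{a.s. on } \{F\in B\}.$$
\end{lemma}

\begin{proof}
{\em Step 1.} We show that $1_B(X)DX=0$ a.s., for every $X\in\bD^{1,2}$ and every Lebesgue null Borel set $B$. By the inner regularity of the law of $X$, we may assume that $B$ is compact and non-empty. Let
$$\psi_j(y)=\max\big(1-j\,{\rm dist}(y,B),0\big), \qquad \Psi_j(y)=\int_{-\infty}^y\psi_j(v)\,dv.$$
The functions $\psi_j$ are continuous, have compact support, and decrease to $1_B$. So $0\leq\Psi_j\leq\int_{\bR}\psi_j(v)dv\to0$, and $\Psi_j(X)\to0$ in $L^2(\Omega)$. By the chain rule and dominated convergence, $D\Psi_j(X)=\psi_j(X)DX\to1_B(X)DX$ in $L^2(\Omega;\cH)$. Since $D$ is closed, this limit is zero.

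{\em Step 2.} Let $A=\{F\in B\}$. By Step 1, $DF=0$ a.s. on $A$. Suppose that $D^kF=0$ a.s. on $A$, and let $(e_i)$ be an orthonormal basis of $\cH$. Each coordinate
$$X=\langle D^kF,e_{i_1}\otimes\cdots\otimes e_{i_k}\rangle_{\cH^{\otimes k}}$$
belongs to $\bD^{1,2}$ and vanishes a.s. on $A$. Step 1, applied to $X$ and the null set $\{0\}$, shows that $DX=0$ a.s. on $A$. The countably many variables $\langle DX,e_i\rangle_{\cH}$ obtained in this way are the coordinates of $D^{k+1}F$. Hence $D^{k+1}F=0$ a.s. on $A$.
\end{proof}

\begin{proposition}
\label{criterion}
Let $F$ be given by \eqref{chaos-F}. If $\alpha_n>0$ for some $n\geq1$, and $\alpha_n^{1/n}\to0$ as $n\to\infty$, then the law of $F$ is absolutely continuous.
\end{proposition}

\begin{proof}
The sequence $(\alpha_n)$ is bounded, so $F\in\bD^{k,2}$ for all $k\geq1$, by (b). Let $B$ be a Lebesgue null Borel set and let $\e>0$. The non-negative sequence $(\e^{-n}\alpha_n)_{n\geq1}$ tends to zero and is not identically zero. It therefore attains a positive maximum at some index $k\geq1$. For this $k$,
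$$\alpha_k>0 \quad \mbox{and} \quad \alpha_{k+m}\leq\e^m\alpha_k \quad \mbox{for all } m\geq1.$$
By Lemma \ref{vanishing}, $\|D^kF-g_k\|_{\cH^{\otimes k}}^2=\alpha_k$ a.s. on $\{F\in B\}$. Using \eqref{mean-var}, we get
$$\alpha_k\,\bP(F\in B)\leq\E\|D^kF-g_k\|_{\cH^{\otimes k}}^2=\sum_{m\geq1}\frac{\alpha_{k+m}}{m!}\leq\alpha_k\,(e^{\e}-1).$$
Thus $\bP(F\in B)\leq e^{\e}-1$. As $\e>0$ was arbitrary, $\bP(F\in B)=0$.
\end{proof}

\noindent {\bf Proof of Theorem \ref{main}:} By Lemma \ref{alpha-lemma}, the variable $F=u(t,x)$ satisfies $\alpha_1>0$ and $\alpha_n^{1/n}\leq\Lambda t^2/(2n)\to0$. The conclusion follows from Proposition \ref{criterion}. \hfill $\Box$

\begin{remark}
{\rm The induction in Step 2 of Lemma \ref{vanishing} can also be started from the event $A=\{DF=0\}$. The proof of Proposition \ref{criterion} then gives $\bP(DF=0)=0$. So \eqref{BH} holds as well, with no localization.}
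\end{remark}

\end{document}
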